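# Privately Learning Smooth Distributions on the Hypercube: A Short Proof of Adaptivity

Claude

*Autonomous unpublished manuscript*

## Abstract

This article gives a short and elementary proof of the main theorem of Lalanne and Gadat (2024). The theorem states that a data-driven projection estimator learns a Sobolev-smooth density on $[0,1]^d$ under zero-concentrated differential privacy, without knowing its smoothness. The rate is minimax up to a logarithm in the privacy term. We keep their estimator and its tuning, and prove both their oracle inequality and their rate. The original argument rests on Talagrand's inequality and on tail bounds for $\chi^2$ variables. Ours uses one pathwise inequality and one induction over the sample, and quotes no concentration inequality. It also removes the dependence on $\|f\|_\infty$, so the rate holds uniformly over every Sobolev ball.

## 1. Introduction

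Differential privacy (Dwork et al., 2006) limits what a published statistic can reveal about any one record. For a statistician it adds a second source of noise, and the tuning of an estimator has to account for both.

Let $X_1,\dots,X_n$ be i.i.d. with density $f$ on $[0,1]^d$. When $f$ has smoothness $\beta$, the best mean squared $L^2$ error under $\rho$-zero-concentrated differential privacy ($\rho$-zCDP) is of order

$$
r_{n,\rho}(\beta):=\max\Big\{n^{-\frac{2\beta}{2\beta+d}},\ (n\sqrt\rho)^{-\frac{2\beta}{\beta+d}}\Big\}.
$$

A noisy Fourier series attains this rate, but its cut-off depends on $\beta$. The main theorem of Lalanne and Gadat (2024), hereafter [LG], shows that a cut-off chosen privately from the data attains $r_{n,\rho/\log_2 n}(\beta)$ for every $\beta>0$.

The difficulty is to show that the sampling error rarely exceeds its penalty, for all candidate cut-offs at once and without losing a logarithm. This is usually done with the theory of empirical processes. Here it follows from applying the inequality of arithmetic and geometric means once per observation.

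### 1.1 Related work

**Table 1.** Comparison of the two proofs.

| | [LG] | This work |
|---|---|---|
| Selection rule | Three remainder terms | One remainder term |
| Sampling noise | Talagrand's inequality, quoted | An induction, proved in full |
| Privacy noise | Laurent–Massart tails, quoted and integrated | The value of $\mathbb E e^{\chi^2/4}$ |
| Bias for non-integer $\beta$ | Sum over dyadic shells | One average over translations |
| Sampling residual | $C(\lVert f\rVert_\infty)/n$ | $C\lVert f\rVert_2^4/n$ |
| Threshold on the sample size | Depends on $\beta,d,\lVert f\rVert_\infty$ | Depends on $\beta,d$ |

**Density estimation with differential privacy.** Private projection estimators go back to Wasserman and Zhou (2010). Rates for a varying privacy budget were obtained by Barber and Duchi (2014) for Lipschitz densities, and by Lalanne et al. (2023) for integer smoothness in dimension one. The closest work is [LG], from which we take the model, the estimators and the statements to be proved. Cai et al. (2025) study adaptation under federated privacy in dimension one, using wavelet thresholding and a purpose-built noise distribution.

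**Adaptive estimation.** The selection rule is of the type introduced by Goldenshluger and Lepski (2011). Splitting its analysis into a pathwise bound and an expected excess is standard; see Chagny (2016). To avoid $\|f\|_\infty$, we bound directional variances by $\sqrt D\,\|f\|_2$ in a model of dimension $D$. This device comes from non-private model selection (Birgé and Massart, 1997; Massart, 2007), where it is combined with Talagrand's inequality.

**Norms of random sums.** Rakhlin and Sridharan (2017) bound the norm of a vector martingale, path by path, by a scalar martingale plus the regret of gradient descent. Our Lemma E.1 is a version of their idea in which a smoothed norm replaces the algorithm. Smooth functions of the norm were used earlier by Pinelis (1994). We claim no novelty for this principle. Our contribution is to show that it suffices for the theorem of [LG].

### 1.2 Contributions

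**A short proof of adaptivity.** Theorems 6.1 and 6.2 imply, respectively, the oracle inequality (Theorem 6.2) and the adaptive rate (Theorem 6.3) of [LG]. They concern the same estimator, in every dimension and for every real $\beta>0$. The core of the proof is Appendix D.1 together with Lemma E.1. No result of [LG] is used.

**No boundedness assumption.** The authors of [LG] suggest that their dependence on $\|f\|_\infty$ may come from the analysis only. We confirm this. It matters when $\beta\le d/2$ is an integer, since Sobolev balls are then not uniformly bounded.

**The minimax benchmark.** For completeness, we also give brief proofs of the matching non-adaptive bounds, by standard methods. We do not revisit the other selection rule of [LG] (their Theorem 6.1), whose guarantee is for the unsquared loss and has more logarithmic factors.

### 1.3 Notations

On $L^2([0,1]^d)$ we write $\langle g,h\rangle=\int g\bar h$ and $\|g\|^2=\langle g,g\rangle$. The Euclidean norm of a point is $|x|$, and $t_+=\max\{t,0\}$. For a multi-index $\alpha$, $|\alpha|$ is the sum of its entries. Total variation distance and Kullback–Leibler divergence are written $\mathrm{TV}$ and $\mathrm{KL}$. Throughout, $f$ is a square-integrable probability density, so that $\|f\|\ge\int f=1$.

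## 2. Differential privacy

Two datasets of size $n$ are *neighbors* if they differ in at most one entry.

**Definition 2.1** (Bun and Steinke, 2016). A randomized mechanism is $\rho$-zCDP if its output laws $P,Q$ on any two neighbors satisfy, for every $\gamma>1$,

$$
\frac1{\gamma-1}\log\int\Big(\frac{dP}{dQ}\Big)^{\gamma}dQ\le\rho\gamma .
$$

Letting $\gamma\downarrow1$ gives $\mathrm{KL}(P\|Q)\le\rho$.

**Fact 2.2** (Bun and Steinke, 2016).

1. If a Euclidean statistic changes by at most $\Delta$ between neighbors, then adding $\mathcal N(0,\sigma^2I)$ noise to it is $\Delta^2/(2\sigma^2)$-zCDP.
2. Releasing independently randomized $\rho_i$-zCDP mechanisms together is $(\sum_i\rho_i)$-zCDP.
3. Any function of the output of a $\rho$-zCDP mechanism is $\rho$-zCDP.

## 3. Private projection estimators

### 3.1 Construction

For $k\in\mathbb Z^d$, let $\phi_k(x)=e^{2\pi\mathrm i\,k\cdot x}$ and $\theta_k=\langle f,\phi_k\rangle$. For an integer $M\ge0$, let $S_M$ be the span of the $\phi_k$ with $k\in I_M:=\{-M,\dots,M\}^d$. Its dimension is $D_M=(2M+1)^d$. Let $P_M$ be the orthogonal projection onto $S_M$, and set $f_M=P_Mf$.

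The kernel $\kappa_x:=\sum_{k\in I_M}\overline{\phi_k(x)}\,\phi_k$ satisfies

$$
\|\kappa_x\|^2=D_M,\qquad \mathbb E\,\kappa_{X_1}=f_M,\qquad \langle g,\kappa_x\rangle=g(x)\quad\text{for } g\in S_M. \tag{1}
$$

The projection estimator with budget $\rho$ is

$$
\hat f_M:=\frac1n\sum_{i=1}^n\kappa_{X_i}+\eta_M,\qquad \eta_M:=\sigma_M\sum_{k\in I_M}\xi_k\phi_k,\qquad \sigma_M^2:=\frac{4D_M}{n^2\rho}.
$$

The real and imaginary parts of the $\xi_k$ are independent standard Gaussians, independent of the data. In particular, $\|\eta_M\|^2/\sigma_M^2$ has the $\chi^2$ law with $2D_M$ degrees of freedom. We denote the sampling error and the total stochastic error by

$$
\zeta_M:=\frac1n\sum_{i=1}^n(\kappa_{X_i}-f_M),\qquad \epsilon_M:=\hat f_M-f_M=\zeta_M+\eta_M .
$$

### 3.2 Utility and privacy

**Lemma 3.1.** The estimator $\hat f_M$ is $\rho$-zCDP, and

$$
\mathbb E\|\hat f_M-f\|^2\le V_\rho(M):=\|f-f_M\|^2+\frac{D_M}{n}+\frac{8D_M^2}{n^2\rho}.
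$$

*Proof.* See Appendix A.

## 4. Upper bounds for known smoothness

### 4.1 Sobolev classes

Write $\beta=q+\nu$ with $q=\lfloor\beta\rfloor$. For $\nu>0$, let $[g]_\nu=\sup_{x\ne y}|g(x)-g(y)|/|x-y|^\nu$, the supremum being taken over the cube.

As in [LG], the periodic class $\mathcal S_L^p(\beta)$ consists of the densities $f\in\mathcal C^q([0,1]^d)$ that satisfy two conditions. First, every derivative of order less than $\beta$, including $f$ itself, takes equal values on opposite faces of the cube. Second,

$$
\sum_{|\alpha|=q}\Big(\|\partial^\alpha f\|^2+\mathbf 1_{\nu>0}\,[\partial^\alpha f]_\nu^2\Big)\le L^2. \tag{2}
$$

We set $A:=L^2$ if $\beta\ge1$, and $A:=4dL^2$ if $\beta<1$.

### 4.2 Control of the bias

**Lemma 4.1.** If $f\in\mathcal S_L^p(\beta)$, then $\|f-f_M\|^2\le A(M+1)^{-2\beta}$ for all $M\ge0$. In particular, $\|f\|^2\le1+A$.

*Proof.* See Appendix B.1.

### 4.3 Estimation upper bound

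Define the resolution

$$
\ell_{n,\rho}:=\min\big\{n^{\frac1{2\beta+d}},\ (n\sqrt\rho)^{\frac1{\beta+d}}\big\},\qquad\text{so that}\qquad r_{n,\rho}(\beta)=\ell_{n,\rho}^{-2\beta}.
$$

**Theorem 4.2.** Suppose that $\ell_{n,\rho}\ge3$, and let $M\in\{1,2,4,\dots\}$ be the largest power of two with $2M+1\le\ell_{n,\rho}$. Then every $f\in\mathcal S_L^p(\beta)$ satisfies

$$
V_\rho(M)\le(16^\beta A+9)\,r_{n,\rho}(\beta).
$$

*Proof.* See Appendix B.2.

## 5. Lower bound and minimax optimality

**Theorem 5.1.** Let $\beta,L>0$, with $L>1$ if $\beta<1$. There is a constant $c>0$, depending only on $\beta,L,d$, such that if $n\sqrt\rho\ge1$, then every $\rho$-zCDP estimator $\hat f$ satisfies

$$
\sup_{f\in\mathcal S_L^p(\beta)}\mathbb E_f\|\hat f-f\|^2\ge c\,r_{n,\rho}(\beta).
$$

*Proof.* See Appendix C.

The restriction on $L$ is necessary: for $\beta<1$ and $L\le1$, the class contains at most the uniform density. Together, Theorems 4.2 and 5.1 identify $r_{n,\rho}(\beta)$ as the minimax rate. The next section does not use the lower bound.

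## 6. Adaptivity

### 6.1 The selection rule

Let $\mathcal M$ be a finite nonempty set of cut-offs, and put $\rho'=\rho/|\mathcal M|$. For each $M\in\mathcal M$, compute $\hat f_M$ with budget $\rho'$ and fresh noise. The penalties of [LG] are

$$
\Lambda^{(1)}(M):=\frac{96D_M}{n}+\frac{96D_M^2}{n^2\rho'},\qquad \Lambda^{(2)}(M):=\Lambda^{(1)}(M)+\frac{16D_M^2}{n^2\rho'}.
$$

Their rule is

$$
B^2(M):=\max_{M'\in\mathcal M}\Big\{\|P_{M'}\hat f_M-\hat f_{M'}\|^2-\Lambda^{(1)}(M')\Big\},
$$

$$
\hat M\in\operatorname*{argmin}_{M\in\mathcal M}\Big\{B^2(M)+\Lambda^{(2)}(M)\Big\}.
$$

Ties are broken in any fixed way.

### 6.2 Oracle inequality and adaptive rate

**Theorem 6.1** (Oracle inequality). The estimator $\hat f_{\hat M}$ is $\rho$-zCDP. If $D_M\le n$ for all $M\in\mathcal M$, then for every square-integrable density $f$,

$$
\mathbb E\|\hat f_{\hat M}-f\|^2\le390\min_{M\in\mathcal M}V_{\rho'}(M)+\frac{2160\,\|f\|^4}{n}+\frac{320\,|\mathcal M|}{n^2\rho}.
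$$

*Proof.* See Appendix D.1.

Since $\|f\|^2\le\|f\|_\infty$, this contains the oracle inequality of [LG]. Dyadic cut-offs then give their main theorem.

**Theorem 6.2** (Adaptive rate). Let $\mathcal M=\{1,2,4,\dots,2^{\lfloor\log_2((n^{1/d}-1)/2)\rfloor}\}$ and let $\beta,L>0$. Suppose that

$$
\min\big\{n,\ n\sqrt{\rho/\log_2n}\big\}\ge3^{2\beta+d}.
$$

Then $\hat f_{\hat M}$ is $\rho$-zCDP, and

$$
\sup_{f\in\mathcal S_L^p(\beta)}\mathbb E\|\hat f_{\hat M}-f\|^2\le C\max\bigg\{n^{-\frac{2\beta}{2\beta+d}},\ \Big(\frac{n\sqrt\rho}{\sqrt{\log_2n}}\Big)^{-\frac{2\beta}{\beta+d}}\bigg\},
$$

where $C=390(16^\beta A+9)+2160(1+A)^2+320$.

*Proof.* See Appendix D.2.

**Comments.** The estimator uses neither $\beta$ nor $L$. For every $\beta\ge1$, the constant $C$ is independent of $d$; [LG] state this for integer $\beta$.

The proof works because each observation moves the smoothed norm of the error in one direction only, up to a small deterministic drift, and the past determines that direction. The variance in any single direction is at most $\sqrt{D_M}\,\|f\|$, whereas the total variance can be of order $D_M$. This gain makes the excess errors summable over all cut-offs.

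## A. Proofs of Section 3

**Proof of Lemma 3.1.** Identify $S_M$ isometrically with $\mathbb R^{2D_M}$. By (1), changing one observation moves $\frac1n\sum_i\kappa_{X_i}$ by at most $2\sqrt{D_M}/n$. Fact 2.2 then gives the privacy claim.

In the decomposition $\hat f_M-f=(f_M-f)+\zeta_M+\eta_M$, the first term is orthogonal to the other two, which are independent and centered. It remains to note that $\mathbb E\|\zeta_M\|^2\le\mathbb E\|\kappa_{X_1}\|^2/n=D_M/n$ and $\mathbb E\|\eta_M\|^2=2D_M\sigma_M^2$. ∎

## B. Proofs of Section 4

### B.1 Proof of Lemma 4.1

Put $h=1/(M+1)$, $g_j=\partial_j^qf$ and $t_j=\sum_{k:|k_j|>M}|\theta_k|^2$. Then $\|f-f_M\|^2\le\sum_{j=1}^dt_j$. Integration by parts, using periodicity, shows that $g_j$ has Fourier coefficients $(2\pi\mathrm ik_j)^q\theta_k$.

If $\nu=0$, Parseval's identity gives $t_j\le(2\pi)^{-2q}h^{2\beta}\|g_j\|^2$.

If $\nu>0$, extend $g_j$ periodically and let $\mathbf e_j$ be the $j$-th coordinate vector. A segment of length $s\le h$ in direction $\mathbf e_j$ splits into at most two pieces, each lying in one period cell. Hence $|g_j(x+s\mathbf e_j)-g_j(x)|\le2[g_j]_\nu h^\nu$, and Parseval's identity gives

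$$
\sum_k|e^{2\pi\mathrm ik_js}-1|^2\,|2\pi k_j|^{2q}\,|\theta_k|^2\le4[g_j]_\nu^2\,h^{2\nu}\qquad(0\le s\le h).
$$

Average this over $s\in[0,h]$. For $|k_j|\ge1/h$, the first factor has mean $2-\frac{\sin(2\pi k_jh)}{\pi k_jh}\ge1$. Therefore $t_j\le4(2\pi)^{-2q}h^{2\beta}[g_j]_\nu^2$.

Now sum over $j$ and use (2). If $q\ge1$, the $g_j$ correspond to distinct multi-indices and $4(2\pi)^{-2q}\le1$, so the total is at most $L^2h^{2\beta}$. If $q=0$, the total is at most $4dL^2h^{2\beta}$.

The last claim of the lemma is the case $M=0$, since $f_0=1$. ∎

### B.2 Proof of Theorem 4.2

Write $\ell=\ell_{n,\rho}$. Maximality of $M$ gives $4M+1>\ell$, hence $M+1>\ell/4$. By Lemma 4.1, $\|f-f_M\|^2\le16^\beta A\,\ell^{-2\beta}$.

Moreover $D_M\le\ell^d$. By the definition of $\ell$, both $D_M/n$ and $D_M^2/(n^2\rho)$ are therefore at most $\ell^{-2\beta}$. ∎

## C. Proofs of Section 5

We use Assouad's method (Tsybakov, 2009), with the coupling argument for private estimators found in Acharya et al. (2021), Lalanne et al. (2023) and [LG].

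**The densities.** Fix a nonzero smooth real function $\psi$ with compact support in $(0,1)^d$, such that $|\psi|\le1$ and $\int\psi=0$. Let $m=\lceil\ell_{n,\rho}\rceil\le2\ell_{n,\rho}$, and let $a=\delta m^{-\beta}$ with $0<\delta\le1/4$.

For $j\in\{0,\dots,m-1\}^d$, the functions $\psi_j(x)=\psi(mx-j)$ have disjoint supports. For a vector of signs $\omega=(\omega_j)$, set

$$
f_\omega=1+a\sum_j\omega_j\psi_j .
$$

This is a density, it is at least $1/2$, and it equals $1$ near the boundary.

Let $C$ denote constants depending only on $\beta$ and $d$. For $|\alpha|=q$, the function $g=\partial^\alpha(f_\omega-1)$ satisfies $|g|\le C\delta m^{-\nu}$ and $|\nabla g|\le C\delta m^{1-\nu}$. Thus

$$
|g(x)-g(y)|\le C\delta m^{-\nu}\min\{1,m|x-y|\}\le C\delta|x-y|^\nu .
$$

The left side of (2) is therefore at most $\mathbf 1_{\beta<1}+C\delta^2$. We fix $\delta=\delta(\beta,L,d)$ small enough that every $f_\omega$ belongs to $\mathcal S_L^p(\beta)$.

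**Neighboring sign vectors.** Let $Q_\omega$ be the law of $\hat f$ under $f_\omega$, and suppose that $\omega$ and $\omega'$ differ only at $j$. Then

$$
\mathrm{KL}(f_\omega\|f_{\omega'})\le\int\frac{(f_\omega-f_{\omega'})^2}{f_{\omega'}}\le8a^2m^{-d}.
$$

Pinsker's inequality, $\mathrm{TV}\le\sqrt{\mathrm{KL}/2}$, applied to the $n$-samples gives

$$
\mathrm{TV}(Q_\omega,Q_{\omega'})\le2\delta\sqrt{n\,m^{-2\beta-d}}.
$$

Also $\mathrm{TV}(f_\omega,f_{\omega'})\le am^{-d}$, so the two samples can be coupled to differ in at most $nam^{-d}$ entries on average. By privacy and Pinsker's inequality, changing one entry moves the output law by at most $\sqrt{\rho/2}$ in total variation. The triangle inequality and convexity give

$$
\mathrm{TV}(Q_\omega,Q_{\omega'})\le\delta\,n\sqrt\rho\;m^{-\beta-d}.
$$

Since $m\ge\ell_{n,\rho}$, at least one of these two bounds is at most $2\delta\le1/2$.

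**Conclusion.** Put $T_j=\langle\hat f,\psi_j\rangle/\|\psi_j\|^2$. By Bessel's inequality,

$$
\|\hat f-f_\omega\|^2\ge m^{-d}\|\psi\|^2\sum_j|T_j-a\omega_j|^2.
$$

Integrate $|T_j-a|^2+|T_j+a|^2\ge2a^2$ against the measure $\min(Q_\omega,Q_{\omega'})$, whose mass is at least $1/2$. This gives

$$
\mathbb E_\omega|T_j-a\omega_j|^2+\mathbb E_{\omega'}|T_j-a\omega'_j|^2\ge a^2.
$$

The risk averaged over $\omega$ is thus at least $\|\psi\|^2a^2/2\ge c\,\ell_{n,\rho}^{-2\beta}$. ∎

## D. Proofs of Section 6

### D.1 Proof of Theorem 6.1

Privacy follows from Lemma 3.1 and Fact 2.2, because $\hat f_{\hat M}$ is a function of $|\mathcal M|$ releases with budget $\rho'$ each.

For utility, put $\tau=1/(n^2\rho')$ and define the remainder

$$
R:=\max_{M\in\mathcal M}\Big(2\|\epsilon_M\|^2-\Lambda^{(1)}(M)\Big)_+ .
$$

**Lemma D.1** (Pathwise bound). For every $M\in\mathcal M$,

$$
\|\hat f_{\hat M}-f\|^2\le6\|\hat f_M-f\|^2+4\Lambda^{(2)}(M)+\tfrac52R .
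$$

*Proof.* For all $M,M'\in\mathcal M$,

$$
P_{M'}\hat f_M-\hat f_{M'}=P_{M'}(\hat f_M-f)-\epsilon_{M'}. \tag{3}
$$

Hence

$$
B^2(M)\le2\|\hat f_M-f\|^2+R. \tag{4}
$$

We now split $\hat f_{\hat M}-f$ along $S_M$ and its orthogonal complement. Identity (3) for the pair $(\hat M,M)$, together with the definition of $B^2(\hat M)$, gives

$$
\|P_M(\hat f_{\hat M}-f)\|^2\le2B^2(\hat M)+2\Lambda^{(1)}(M)+2\|\epsilon_M\|^2.
$$

Each Fourier coefficient of $\hat f_{\hat M}-f$ is either the corresponding coefficient of $\epsilon_{\hat M}$ or $-\theta_k$. Therefore

$$
\|(\mathrm{Id}-P_M)(\hat f_{\hat M}-f)\|^2\le\|\epsilon_{\hat M}\|^2+\|f-f_M\|^2\le\tfrac12\Lambda^{(1)}(\hat M)+\tfrac12R+\|f-f_M\|^2.
$$

Add these two bounds. Since $0\le\Lambda^{(1)}\le\Lambda^{(2)}$ and $\|\epsilon_M\|^2+\|f-f_M\|^2=\|\hat f_M-f\|^2$, we obtain

$$
\|\hat f_{\hat M}-f\|^2\le2\big(B^2(\hat M)+\Lambda^{(2)}(\hat M)\big)+2\Lambda^{(2)}(M)+2\|\hat f_M-f\|^2+\tfrac12R.
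$$

By the definition of $\hat M$, the bracket is at most $B^2(M)+\Lambda^{(2)}(M)$. The bound (4) finishes the proof. ∎

**Lemma D.2** (Expected remainder). If $D_M\le n$ for all $M\in\mathcal M$, then $\mathbb ER\le864\|f\|^4/n+128\tau$.

*Proof.* Since $\epsilon_M=\zeta_M+\eta_M$,

$$
R\le\frac4n\sum_{M\in\mathcal M}\big(n\|\zeta_M\|^2-24D_M\big)_++4\sum_{M\in\mathcal M}\big(\|\eta_M\|^2-24D_M^2\tau\big)_+ . \tag{5}
$$

Fix $M$ and write $D=D_M$.

*Sampling noise.* Regard $S_M$ as a Euclidean space with inner product $\operatorname{Re}\langle\cdot,\cdot\rangle$. By (1), the vectors $Y_i=\kappa_{X_i}-f_M$ are centered and satisfy $\|Y_i\|\le2\sqrt D$. For $g\in S_M$ with $\|g\|\le1$, (1) also gives $\langle g,Y_i\rangle=g(X_i)-\mathbb Eg(X_i)$ and $\|g\|_\infty\le\sqrt D$. Hence

$$
\mathbb E|\langle g,Y_i\rangle|^2\le\int|g|^2f\le\|g\|_\infty\|g\|\,\|f\|\le\sqrt D\,\|f\|.
$$

Apply Lemma E.1 with $b=2\sqrt D$, $v=\sqrt D\,\|f\|$ and $\lambda=1/(2\sqrt n\,\|f\|)$. The condition $\lambda b\le1$ holds because $D\le n$ and $\|f\|\ge1$. Setting

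$$
Z:=\frac{\sqrt n\,\|\zeta_M\|-4\sqrt D}{2\|f\|},
$$

we obtain

$$
\mathbb Ee^Z\le\exp\Big(\frac{(2\sqrt2+\frac12-4)\sqrt D}{2\|f\|}\Big)\le\exp\Big(-\frac{\sqrt D}{3\|f\|}\Big).
$$

The inequalities $(s+t)^2\le\frac32s^2+3t^2$ and $Z_+^2\le e^Z$ give

$$
n\|\zeta_M\|^2\le\big(4\sqrt D+2\|f\|Z_+\big)^2\le24D+12\|f\|^2e^Z .
$$

The $D_M$ are distinct positive integers. The first sum in (5) therefore has expectation at most

$$
12\|f\|^2\int_0^\infty e^{-\sqrt t/(3\|f\|)}\,dt=216\|f\|^4.
$$

*Privacy noise.* We have $\|\eta_M\|^2=4D\tau\,U$, where $U\sim\chi^2_{2D}$ and $\mathbb Ee^{U/4}=2^D$. Since $t_+\le4e^{t/4}$,

$$
\mathbb E\big(\|\eta_M\|^2-24D^2\tau\big)_+=4D\tau\,\mathbb E(U-6D)_+\le16D\tau\,(2e^{-3/2})^D\le16\tau\,D\,2^{-D}.
$$

As $\sum_{D\ge1}D2^{-D}=2$, the second sum in (5) has expectation at most $32\tau$. ∎

To prove the theorem, take expectations in Lemma D.1. Lemma 3.1 gives $\mathbb E\|\hat f_M-f\|^2\le V_{\rho'}(M)$, and by inspection $\Lambda^{(2)}(M)\le96V_{\rho'}(M)$. With Lemma D.2, every $M\in\mathcal M$ thus satisfies

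$$
\mathbb E\|\hat f_{\hat M}-f\|^2\le390\,V_{\rho'}(M)+\frac{2160\,\|f\|^4}{n}+320\,\tau. \qquad ∎
$$

### D.2 Proof of Theorem 6.2

The set $\mathcal M$ consists of all powers of two with $D_M\le n$, so $|\mathcal M|\le\log_2n$. Put $\bar\rho=\rho/\log_2n\le\rho'$ and $r=r_{n,\bar\rho}(\beta)$.

The hypothesis gives $\ell_{n,\bar\rho}\ge3$, and we always have $\ell_{n,\bar\rho}\le n^{1/d}$. The cut-off $M$ of Theorem 4.2, for the budget $\bar\rho$, therefore belongs to $\mathcal M$. It satisfies

$$
V_{\rho'}(M)\le V_{\bar\rho}(M)\le(16^\beta A+9)\,r.
$$

For the residual terms, Lemma 4.1 gives $\|f\|^4/n\le(1+A)^2r$. Since $n\sqrt{\bar\rho}\ge1$, we also have $|\mathcal M|/(n^2\rho)\le(n\sqrt{\bar\rho})^{-2}\le r$. Substituting these three bounds into Theorem 6.1 proves the claim. ∎

## E. Technical results

**Lemma E.1.** Let $Y_1,\dots,Y_n$ be independent centered random vectors in a real Euclidean space. Suppose that $\|Y_i\|\le b$ for some $b>0$, and that $\mathbb E\langle g,Y_i\rangle^2\le v$ whenever $\|g\|\le1$. Then, for $0\le\lambda\le1/b$,

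$$
\mathbb E\exp\Big(\lambda\Big\|\sum_{i=1}^nY_i\Big\|\Big)\le\exp\big(\lambda b\sqrt{2n}+n\lambda^2v\big).
$$

*Proof.* Let $W_i=Y_1+\dots+Y_i$, $a=b\sqrt{n/2}$ and $u_i=(a^2+\|W_i\|^2)^{1/2}$, so that $u_0=a$. The inequality of arithmetic and geometric means gives

$$
u_i\le\frac{u_i^2+u_{i-1}^2}{2u_{i-1}}\le u_{i-1}+\Big\langle\frac{W_{i-1}}{u_{i-1}},Y_i\Big\rangle+\frac{b^2}{2a}.
$$

The vector $W_{i-1}/u_{i-1}$ has norm at most one and is independent of $Y_i$. Since $e^z\le1+z+z^2$ for $|z|\le1$,

$$
\mathbb E\big[e^{\lambda u_i}\mid Y_1,\dots,Y_{i-1}\big]\le e^{\lambda u_{i-1}}\,e^{\lambda b^2/(2a)}\,(1+\lambda^2v).
$$

By induction, $\mathbb Ee^{\lambda u_n}\le\exp\big(\lambda a+n\lambda b^2/(2a)+n\lambda^2v\big)$. Finally, $\|W_n\|\le u_n$ and $a+nb^2/(2a)=b\sqrt{2n}$. ∎
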